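\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Cliff}{\operatorname{Cliff}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lc}{\lambda_{\mathrm{cyc}}}
\newcommand{\eps}{\varepsilon}

\title{A refined Clifford theorem for semistable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christ proved a Clifford inequality for line bundles $L$ of uniform multidegree on a semistable curve $X$. If $X$ is connected and has no separating nodes, it reads $h^0(L)\le \frac d2+1$. We show that for $h^0(L),h^1(L)\ge2$ the constant $1$ can be replaced by $\frac{5-q}{2}$, where $q$ is an explicit, unbounded invariant of the dual graph. For stable curves of large genus, outside an explicit family of plane curves, it can be replaced by $\frac{4-q}2$, and no dual graph allows a smaller constant. This determines the optimal constant for all but finitely many stable graphs, and up to $\frac12$ for the others. We also describe all cases of equality in Christ's inequality, on every semistable curve.
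\end{abstract}

\maketitle

\section{Introduction}

On a smooth curve of genus $g$, Clifford's Theorem bounds the number of sections of a line bundle $L$ of degree $0\le d\le 2g-2$ by $\frac d2+1$, and it lists the cases of equality. Once the line bundles with $h^0(L)\le1$ or $h^1(L)\le 1$ are set aside, the constant $1$ is rarely the right one. By a theorem of Coppens and Martens \cite{CM}, the best constant on a curve of gonality $n$ is $\frac{4-n}2$ or $\frac{5-n}2$.

We study the corresponding questions on a semistable curve $X$. A line bundle $L$ on $X$ is \emph{uniform} if $L$ and its \emph{residual} $\omega_X\otimes L^{-1}$ both have nonnegative degree on every irreducible component. Christ \cite[Theorem 1.1]{Chr} proved that a uniform line bundle of degree $d$ satisfies
\begin{equation}\label{eq:christ}
h^0(X,L)\le \frac d2+\frac{\ell(X)}2 .
\end{equation}
For connected $X$, the number $\ell(X)$ equals $2$ if there are no separating nodes, and otherwise counts the leaves of the tree of $2$-edge-connected components of the dual graph. It is additive over connected components.

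We say that $L$ \emph{contributes} if it is uniform and $h^0(L),h^1(L)\ge 2$. The other uniform line bundles satisfy $h^0(L)\le\max\{1,d-g+2\}$ by Riemann--Roch. We ask for the best constant in \eqref{eq:christ} for contributing line bundles on curves with a given dual graph, and for the cases of equality. On a stable curve with a separating node the constant cannot be lowered (Remark~\ref{rmk:bridges}), so the first question concerns curves without separating nodes.

\subsection{Results}\label{subsec:results}

Call a nodal curve \emph{cyclic} if it is not a disjoint union of trees of smooth rational curves. For an irreducible component $X_v$, put $\eps_v=2$ if $X_v$ is cyclic and $\eps_v=1$ if $X_v\simeq\PP^1$. For a subcurve $Y$, let $Y^c$ be the union of the remaining components and $\delta(Y)=|Y\cap Y^c|$. The \emph{cyclic edge-connectivity} of a cyclic curve $X$ is
\[
\lc(X)=\min\{\delta(Y)\mid Y\text{ and }Y^c\text{ are cyclic}\},
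\]
where $\min\emptyset=\infty$. A possibly empty subcurve $U$ is \emph{admissible} if $K^c$ is cyclic for each connected component $K$ of $U$. With $K$ running over these connected components, we set
\[
\gamma(X,U)=\sum_{X_v\not\subset U}\max\Big\{\eps_v,\ \max_K|X_v\cap K|\Big\},\qquad
q(X)=\min\Big\{\lc(X),\ \min_{U\text{ admissible}}\gamma(X,U)\Big\}.
\]
One should think of $\gamma(X,U)$ as the degree of a map to $\PP^1$ that contracts $U$. The number $q(X)$ depends only on the weighted dual graph $G$, and we also write $q(G)$.

We call a pair $(X,L)$ \emph{planar} if $X$ is a nodal plane curve of degree at least $5$ whose components are lines, apart from at most one conic or cubic, and $L$ or its residual is $\cO_X(1)$.

\begin{thm}[Refined Clifford inequality]\label{thm:main}
Let $X$ be a connected semistable curve without separating nodes and $L$ a contributing line bundle of degree $d$.
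\begin{enumerate}
\item We have
\[h^0(X,L)\le \frac d2+\frac{5-q(X)}2.\]
\item There is an absolute constant $g_0$ such that, if $X$ is stable of genus at least $g_0$ and $(X,L)$ is not planar, then
\[h^0(X,L)\le \frac d2+\frac{4-q(X)}2.\]
\end{enumerate}
\end{thm}

Planar pairs give equality in (1). The constant in (2) cannot be lowered for any dual graph:

\begin{thm}\label{thm:sharp}
Let $G$ be a stable graph of genus $g$ without bridges. If $q(G)\ge g$, no curve with dual graph $G$ carries a contributing line bundle. Otherwise some curve $X$ with dual graph $G$ carries a contributing line bundle $L$ with
\[h^0(X,L)\ge\frac{\deg (L)}2+\frac{4-q(G)}2.\]
\end{thm}

\begin{cor}
Let $G$ be as above, with $q(G)<g$. The maximum of $h^0(X,L)-\frac12\deg(L)$, over all $X$ with dual graph $G$ and all contributing $L$, is $\frac{4-q(G)}2$ or $\frac{5-q(G)}2$. For $g\ge g_0$, the second value occurs exactly for the dual graphs of planar pairs.
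\end{cor}

Our argument gives a very large $g_0$, and we do not determine the finitely many further graphs for which the second value occurs. For a coarser invariant, however, we find all exceptions in all genera. Let $\lambda(X)$ be the minimum of $\delta(Y)$ over nonempty proper subcurves, let $\gamma(X)=\gamma(X,\emptyset)=\sum_v\eps_v$, and put $m(X)=\min\{\lambda(X),\gamma(X)\}$. Then $m(X)\le q(X)$, with equality if no component is smooth and rational.

\begin{thm}\label{thm:m}
Let $X$ be a stable curve without separating nodes and $L$ a contributing line bundle of degree $d$. Then
\[h^0(X,L)\le\frac d2+\frac{4-m(X)}2,\]
unless $(X,L)$ is planar, or $X\subset\PP^3$ is a union of three integral plane cubics, any two meeting in three points, and $L$ or its residual is $\cO_X(1)$.
\end{thm}

Our last result is the second part of Clifford's Theorem. Call a uniform line bundle \emph{extremal} if it gives equality in \eqref{eq:christ}. We need two constructions.

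Suppose that $X$ has no separating nodes and is the union of two subcurves $Y_1,Y_2$ meeting in two points. Identifying these points on $Y_i$ gives a nodal curve $X_i$. Given line bundles $L_i$ on $X_i$, choose an isomorphism between their fibers at the new nodes, and use it at both points to glue the pull-backs to $Y_1$ and $Y_2$. The result is a line bundle $L_1\# L_2$ on $X$.

A \emph{colored decomposition} of $X$ is a decomposition into connected subcurves without common components, called \emph{pieces}, in which every node joining two pieces is colored black or white. We write $B_Y$ and $W_Y$ for the black and the white nodes on a piece $Y$.

\begin{thm}[Cases of equality]\label{thm:equality}
Let $X$ be a connected semistable curve of genus $g$ and $L$ a uniform line bundle.
\begin{enumerate}
\item Let $\lambda(X)\ge3$, which includes irreducible $X$. Then $L$ is extremal if and only if it is $\cO_X$, $\omega_X$, or $\pi^*\cO(j)$ with $0\le j\le g-1$ and $\pi\colon X\to\PP^1$ finite of degree $2$.
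\item Let $\lambda(X)=2$ and choose $X_1,X_2$ as above. Then $L$ is extremal if and only if $L\simeq L_1\#L_2$ with $L_1$ and $L_2$ extremal.
\item Let $\lambda(X)=1$. Then $L$ is extremal if and only if $X$ has a colored decomposition in which each piece $Y$ is of one of the following types, and each leaf of $X$ is a piece of type (c):
\begin{enumerate}
\item $W_Y=\emptyset$ and $L$ has degree $0$ on $Y$;
\item $B_Y=\emptyset$ and $\omega_X\otimes L^{-1}$ has degree $0$ on $Y$;
\item $Y$ is semistable without separating nodes, $\delta(Y)\le2$, and $L|_Y(-B_Y)$ is extremal on $Y$.
\end{enumerate}
\end{enumerate}
\end{thm}

The curves in (3)(c) fall under (1) or (2). So do the curves $X_i$ in (2), which have fewer components than $X$. Hence every extremal line bundle is built explicitly from the list in (1).

\subsection{Previous results}

For integral curves, both parts of Clifford's Theorem go back to Rosenlicht; see \cite{EKS} and \cite[Lemma 3.1]{KM}. Caporaso \cite{Cap} studied the inequality for balanced multidegrees. Franciosi and Tenni \cite[Theorems A and B]{FT} proved Theorem~\ref{thm:equality}~(1) if $\lambda(X)\ge4$, or if $L$ and its residual have sections that vanish on no component. They identified cuts of size two as a further source of equality. Christ \cite[Proposition 5.4]{Chr} constructed extremal line bundles on every semistable curve.

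Franciosi \cite[\S3.2]{Fra} associated a contributing line bundle to a minimal cut with two sides of positive genus, and we use his construction in Theorem~\ref{thm:sharp}. He showed that it computes the Clifford index of certain curves with two components, one of them general. The idea of measuring the Clifford index by cuts appears for graph curves in the work of Bayer and Eisenbud \cite{BE}. Theorem~\ref{thm:m} shows that Franciosi's line bundle has minimal Clifford index among contributing line bundles on \emph{every} stable curve with $n$ components, all cyclic, and $2\le\lambda(X)\le 2n$, except for the unions of three cubics.

Theorem~\ref{thm:main} is an analogue for dual graphs of the theorem of Coppens and Martens, which we do not use. The exceptions in Theorem~\ref{thm:m} mirror the smooth curves of Clifford dimension $2$ and $3$ \cite{ELMS}. The minimum of the edge-connectivity and the number of vertices is a known lower bound for the gonality of a graph \cite[Lemma 2.7]{ADMYY}. In another direction, Barbosa, Christ and Melo \cite{BCM} showed that each chip-firing class of degree between $0$ and $2g-2$ contains a multidegree that satisfies the classic inequality.

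\subsection{Structure of the paper}

Section~\ref{sec:conventions} fixes notation. Section~\ref{sec:sections} studies the subcurves on which a section can vanish, and Section~\ref{sec:graphs} the behaviour of $q$. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:examples}, Theorems~\ref{thm:main} and~\ref{thm:m} in Section~\ref{sec:inequality}, and Theorem~\ref{thm:equality} in Section~\ref{sec:equality}.

\section{Notation and Conventions}\label{sec:conventions}

The base field is algebraically closed of characteristic $0$. Curves are projective, reduced and nodal, and a \emph{component} is an irreducible component. We put $g(X)=1-\chi(\cO_X)$. A curve is \emph{semistable} if $\omega_X$ has nonnegative degree on each component. It is \emph{stable} if it is connected and these degrees are positive. Nonempty semistable curves are cyclic, and so is any curve that contains a cyclic one. A \emph{leaf} of $X$ is a connected subcurve $Y$ without separating nodes and with $\delta(Y)=1$.

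Given $L$, we always write $M=\omega_X\otimes L^{-1}$. For a subcurve $Y$ we set
\[
d_Y=\deg L|_Y,\qquad d^*_Y=\deg M|_Y,\qquad \kappa_Y=d_Y+d^*_Y=2g(Y)-2+\delta(Y).
\]
We use the index $v$ for $Y=X_v$ and no index for $Y=X$. We also put
\[
x_v=d_v-\eps_v,\qquad x_v^*=d_v^*-\eps_v,\qquad L_Y=L|_Y(-Y\cap Y^c),
\]
and define $M_Y$ likewise. Thus $H^0(L_Y)$ is the space of sections of $L$ that vanish on $Y^c$, and the residual of $L_Y$ on $Y$ is $M|_Y$. The rank of the restriction map $H^0(X,L)\to H^0(X_v,L|_{X_v})$ is denoted by $\rho_v$.

On any curve we set $\Cliff(L)=\deg L+2-2h^0(L)$. Riemann--Roch gives $\Cliff(L)=\Cliff(M)$, and \eqref{eq:christ} says that $\Cliff(L)\ge 2-\ell(X)$.

\section{Global sections vanishing on a subcurve}\label{sec:sections}

In this section $X$ is a connected semistable curve and $L$ is uniform. We will often use that a line bundle $N$ of nonnegative degree on a component $X_v$ has $h^0(N)\le\deg N+1$, and that
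\begin{equation}\label{eq:irreducible}
\deg N\ge h^0(N)-2+\eps_v\qquad\text{if } h^0(N)\ge2 .
\end{equation}
On a connected curve, a nonzero section of a line bundle of multidegree zero vanishes nowhere. Such a line bundle therefore has $h^0\le1$.

The \emph{support} of a nonzero subspace $V\subset H^0(L)$ is the union of the components on which $V$ does not vanish identically.

\begin{lma}\label{lma:support}
If $Z$ is the support of $V$, then $L_Z$ is uniform on $Z$. In particular, $Z$ is semistable and cyclic, and $\delta(Z)\le d_Z$.
\end{lma}

\begin{proof}
Since $V\subset H^0(L_Z)$, the line bundle $L_Z$ has a nonzero section, and hence nonnegative degree, on each component of $Z$. Its residual $M|_Z$ has nonnegative degrees by assumption.
\end{proof}

\begin{lma}\label{lma:split}
Let $T$ be a nonempty proper subcurve and $Z=T^c$. Then
\[\Cliff(L)\ge\Cliff(L_Z)+d_T^*-2h^0(M_T).\]
\end{lma}

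\begin{proof}
We have $h^0(L)\le h^0(L_Z)+h^0(L|_T)$ and $d=\deg L_Z+\delta(T)+d_T$. The claim follows by inserting Riemann--Roch on $T$:
\begin{equation}\label{eq:RR}
2h^0(L|_T)-2h^0(M_T)=2\chi(L|_T)=d_T-d_T^*+\delta(T).\qedhere
\end{equation}
\end{proof}

A nonempty subcurve is \emph{degenerate} if a nonzero section of $L$ vanishes on it. Its complement is then cyclic, by Lemma~\ref{lma:support}.

\begin{lma}\label{lma:degenerate}
Suppose that $X$ has no separating nodes and that $c=\Cliff(L)\le\lc(X)-3$. Let $T$ be degenerate and $Z=T^c$. Then:
\begin{enumerate}
\item $h^0(M_T)=0$;
\item $c\ge\Cliff(L_Z)+d_T^*$ and $c\ge d_T^*$;
\item if $T$ is connected and cyclic, then $d_T\ge 2g(T)-2+\lc(X)-c\ge 2g(T)+1$.
\end{enumerate}
\end{lma}

\begin{proof}
The first inequality in (2) follows from (1) and Lemma~\ref{lma:split}. Claim (3) follows from $d_T^*\le c$ and $\delta(T)\ge\lc(X)$. To prove (1) and $c\ge d_T^*$ we may enlarge $T$, so we assume it to be a maximal degenerate subcurve.

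Then $H^0(L_Z)$ restricts injectively to each component of $Z$, and $L_Z$ is uniform. We get $\Cliff(L_Z)\ge0$. For irreducible $Z$ this is \eqref{eq:christ}, and otherwise it holds because $L_Z$ has degree at least $h^0(L_Z)-1$ on each component. By Lemma~\ref{lma:split},
\[c\ge d_T^*-2h^0(M_T),\]
so it remains to prove (1).

Suppose that $H^0(M_T)\subset H^0(M)$ is nonzero, with support $W\subset T$. Lemma~\ref{lma:support} and \eqref{eq:christ} give $2h^0(M_T)\le d_W^*-\delta(W)+\ell(W)$. Hence $c\ge\delta(W)-\ell(W)$.

Let $W'$ be a connected component of $W$. It is semistable, so $W'$ and its leaves are cyclic. Their complements in $X$ contain the cyclic curve $Z$. If $W'$ has no separating node, it follows that $\delta(W')-\ell(W')\ge\lc(X)-2$. Otherwise each leaf of $W'$ contains at least $\lc(X)-1$ points of $W\cap W^c$, and $\delta(W')-\ell(W')\ge\ell(W')(\lc(X)-2)$. Since $\lc(X)\ge2$, summing over $W'$ gives $c\ge\lc(X)-2$, a contradiction.
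\end{proof}

\section{Graph theoretic estimates}\label{sec:graphs}

The invariant $q$ is defined for every cyclic curve, also disconnected or unstable ones. If a semistable curve is disconnected or has a separating node, then $q\le1$. Each connected component $K$ of an admissible subcurve $U$ satisfies
\begin{equation}\label{eq:boundary}
\delta(K)\le\gamma(X,U).
\end{equation}
This gives the inequality $m(X)\le q(X)$ of the introduction.

\subsection{Pencils}

\begin{lma}\label{lma:pencil}
Let $L$ be a uniform line bundle of degree $d$ on a connected semistable curve $X$, with $h^0(L)=r+1\ge2$. Then $q(X)\le d-r+1$.
\end{lma}

\begin{proof}
As long as $h^0(L)\ge2$, some component has positive degree, and subtracting a smooth point on it keeps $L$ uniform. We can do this $r-1$ times, so it suffices to show $q(X)\le d$.

If a nonzero section vanishes on a cyclic subcurve, its support $Z$ gives $\lc(X)\le\delta(Z)\le d$ by Lemma~\ref{lma:support}. So assume that no cyclic subcurve is degenerate. Let $U$ be the union of the components of degree $0$. Each connected component $K$ of $U$ is degenerate, so $U$ is admissible.

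Let $d_v\ge1$. If $d_v<\eps_v$, then $X_v$ is cyclic and degenerate by \eqref{eq:irreducible}. If $d_v<|X_v\cap K|$, then $K\cup X_v$ is cyclic and degenerate. Both are excluded, so $\gamma(X,U)\le d$.
\end{proof}

\subsection{Adding a vertex}

\begin{lma}\label{lma:add}
Let $X_v$ be a component of a curve $X$ such that $Z=X_v^c$ is cyclic. Then
\[q(X)\le q(Z)+\lfloor\kappa_v/2\rfloor+1.\]
\end{lma}

\begin{proof}
Put $\mu=\delta(X_v)$, so that $\lfloor\kappa_v/2\rfloor+1=g(X_v)+\lfloor\mu/2\rfloor$. If $q(Z)=\lc(Z)$, take a decomposition of $Z$ that realizes this number and add $X_v$ to the side it meets more often. The cut grows by at most $\lfloor\mu/2\rfloor$. So let $q(Z)=\gamma(Z,U)$. Then $U$ is also admissible in $X$.

Suppose $\mu\le1$. If $X_v$ is cyclic, then $q(X)\le1\le g(X_v)$. Otherwise $U\cup X_v$ is admissible and $\gamma(X,U\cup X_v)=\gamma(Z,U)$.

Suppose $\mu\ge2$. If $|X_v\cap K|\le\mu/2$ for all connected components $K$ of $U$, then $\gamma(X,U)\le\gamma(Z,U)+g(X_v)+\lfloor\mu/2\rfloor$. Otherwise $|X_v\cap K|>\mu/2\ge1$ for some $K$. Then $K\cup X_v$ and its complement are cyclic, and $\delta(K\cup X_v)\le\gamma(Z,U)+\lfloor\mu/2\rfloor$ by \eqref{eq:boundary}.
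\end{proof}

\subsection{Subdividing an edge}

\begin{lma}\label{lma:subdivide}
Let $X$ be a connected curve of genus at least $2$ without separating nodes. Let $X'$ be obtained by replacing a node of $X$ with a smooth rational curve $E$. Then $q(X')\le q(X)$.
\end{lma}

\begin{proof}
Given a decomposition of $X$ into two cyclic subcurves, add $E$ to a side that contains the node. This shows $\lc(X')\le\lc(X)$.

Given an admissible $U\subset X$, let $U'$ be the union of $E$ and the components coming from $U$. If the node lies on $U$, then $U'$ is admissible and $\gamma(X',U')=\gamma(X,U)$. If it does not, $E$ is a new connected component of $U'$, and its complement is connected of genus $g(X)-1\ge1$. Moreover $E$ meets the component coming from $X_v$ in at most $\eps_v$ points, with $\eps_v$ computed on $X$. So $U'$ is admissible and $\gamma(X',U')\le\gamma(X,U)$.
\end{proof}

\section{Examples}\label{sec:examples}

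We first describe the exceptions to Theorem~\ref{thm:m}, and then show that our bounds cannot be improved.

\begin{ex}\label{ex:plane}
Let $(X,\cO_X(1))$ be planar of degree $e\ge5$. Since $\omega_X=\cO_X(e-3)$, the line bundle $\cO_X(1)$ contributes, and its Clifford index is $e-4$. We have $\lambda(X)=e-1\le\gamma(X)$, and $q(X)\le e-1$ by Lemma~\ref{lma:pencil}. Thus $m(X)=q(X)=e-1$, and equality holds in Theorem~\ref{thm:main}~(1).
\end{ex}

\begin{ex}\label{ex:cubics}
Let $X\subset\PP^3$ be a union of three cubics as in Theorem~\ref{thm:m}, for instance of three general plane sections of a smooth cubic surface. Then $g=10$ and $m(X)=q(X)=6$. The line bundle $\cO_X(1)$ is uniform of degree $9$, with $h^0=h^1\ge4$. So it too attains the bound of Theorem~\ref{thm:main}~(1), and the restriction on the genus in Theorem~\ref{thm:main}~(2) cannot be dropped.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
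Write $q=q(G)$. If $L$ contributes, Lemma~\ref{lma:pencil} gives $q\le\min\{d,d^*\}\le g-1$. Conversely, let $q\le g-1$ and let $X$ be any curve with dual graph $G$.

\medskip
\emph{Case 1: $q=\lc(X)$.} Here we follow \cite[\S3.2]{Fra}. Choose $Y$ with $Y,Y^c$ cyclic and $\delta(Y)=q\ge2$. By minimality, both sides are connected. The residues along $Y\cap Y^c$ of a section of $\omega_X|_Y$ can be prescribed freely, subject to having sum zero. So some section $\sigma$ vanishes at none of these points.

Glue $\omega_X|_Y$ to $\cO_{Y^c}$ by matching $\sigma$ with $1$. The result $L$ is uniform of degree $2g(Y)-2+q$. Its sections include $(\sigma,1)$ and $H^0(\omega_Y)$. Hence $h^0(L)\ge g(Y)+1$, and $h^1(L)\ge g(Y^c)+1$ by Riemann--Roch. So $L$ contributes and $\Cliff(L)\le q-2$.

\medskip
\emph{Case 2: $q=\gamma(X,U)<\lc(X)$.} Let $n_v$ be the summand of $\gamma(X,U)$ belonging to $X_v\not\subset U$. We claim that $n_v\le\kappa_v$. If $X_v$ is cyclic, this holds because $\kappa_v\ge\max\{2,\delta(X_v)\}$. If $X_v\simeq\PP^1$ and $n_v>\kappa_v$, then $|X_v\cap K|\ge\delta(X_v)-1\ge2$ for a connected component $K$ of $U$. So $K\cup X_v$ is cyclic. Its complement is cyclic as well, since $K^c$ is cyclic and $X_v$ meets the rest of $K^c$ at most once. But $\delta(K\cup X_v)<\delta(K)\le q$, a contradiction.

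Choose distinct points of $\PP^1$, one for each connected component $K$ of $U$ and one for each node not on $U$. For each $X_v\not\subset U$, choose a smooth curve with the geometric genus of $X_v$ and a map of degree $n_v$ from it to $\PP^1$, unramified over the chosen points. This is possible because $n_v\ge\eps_v$. Glue these curves to each other and to $U$ according to $G$, placing each branch of a node in the fiber over the corresponding chosen point. By the definition of $n_v$, the fibers have enough points.

We obtain a curve with dual graph $G$ and a map $\pi$ to $\PP^1$ that contracts each $K$. By the claim, $L=\pi^*\cO(1)$ is uniform. It has degree $q\le g-1$, so $h^1(L)\ge h^0(L)\ge2$.
\end{proof}

\begin{rmk}\label{rmk:bridges}
Let $X$ be stable of genus at least $3$, with a separating node $p$. Then some contributing line bundle is extremal. If $\ell(X)\ge3$, extremal line bundles exist by \cite[Proposition 5.4]{Chr}, and they have $h^0,h^1\ge\ell(X)/2>1$. If $\ell(X)=2$, write $\{p\}=Y\cap Y^c$ with $g(Y^c)\ge2$, and glue $\omega_X|_Y$ to $\cO_{Y^c}(p)$.
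\end{rmk}

\section{The Inequality}\label{sec:inequality}

Throughout this section, $X$ is a connected semistable curve without separating nodes and $L$ contributes. We write $h^0(L)=r+1$, $h^0(M)=r'+1$ and $c=\Cliff(L)$, and omit $X$ from $q$, $\gamma$, $\lambda$, $\lc$ and $m$. Then $c\ge0$ by \eqref{eq:christ}, and
\[d=c+2r,\qquad d^*=c+2r',\qquad g=c+r+r'+1.\]
Lemma~\ref{lma:pencil} gives
\begin{equation}\label{eq:qr}
q\le c+\min\{r,r'\}+1.
\end{equation}
Theorem~\ref{thm:main}~(1) asserts that $c\ge q-3$.

\subsection{Passing to subcurves}

A subcurve $Z$ with $h^0(L_Z)>0$ is cyclic by Lemma~\ref{lma:support}, and we put
\[t(Z)=q(X)-q(Z)-d^*_{Z^c}.\]
In particular $t(X)=0$. Let $Z'$ be obtained from $Z$ by deleting a component $X_w$ on which $L_Z$ has degree $a$. Then $H^0(L_{Z'})$ consists of the sections of $L_Z$ that vanish on $X_w$, and we suppose that it is nonzero. Since $\omega_Z$ has degree $a+d_w^*$ on $X_w$, Lemma~\ref{lma:add} gives
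\begin{equation}\label{eq:t}
t(Z')\le t(Z)+\Big\lfloor\frac{a-d_w^*}2\Big\rfloor+1.
\end{equation}
So $t$ does not increase if $a<d_w^*$.

\begin{lma}\label{lma:transfer}
Suppose that $c\le q-3$ and that Theorem~\ref{thm:main}~(1) holds for curves with fewer components than $X$. Let $Z$ be a proper subcurve with $h=h^0(L_Z)\ge2$. Then
\[q-c\le t(Z)+3,\]
and the inequality is strict if $h=2$ or $h=r+1$.
\end{lma}

\begin{proof}
Deleting a component on which $L_Z$ has negative degree neither changes $h$ nor increases $t(Z)$. Repeating this is Dhar's algorithm, as used in \cite[\S4.3]{Chr}, and it lets us assume that $L_Z$ is uniform. We apply Lemma~\ref{lma:degenerate} to $T=Z^c$. If $q(Z)\le1$, then $q\le t(Z)+1+d_T^*\le t(Z)+1+c$ and we are done.

Otherwise $Z$ is connected and has no separating nodes. Since $h^0(M_T)=0$, we have $h^0(M|_Z)\ge h^0(M)\ge2$, so $L_Z$ contributes. Thus $q(Z)\le\Cliff(L_Z)+3$, with strict inequality for $h=2$ by Lemma~\ref{lma:pencil}. Together with $c\ge\Cliff(L_Z)+d_T^*$, this proves everything except strictness for $h=r+1$.

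In that case $c=\Cliff(L_Z)+\delta(T)+d_T$, which equals $\Cliff(L_Z)+d_T^*+2\chi(L|_T)$ by \eqref{eq:RR}. Each connected component $T'$ of $T$ has genus $0$ or satisfies Lemma~\ref{lma:degenerate}~(3). So $\chi(L|_{T'})=d_{T'}+1-g(T')>0$, and the inequality is strict.
\end{proof}

\subsection{The refined Clifford inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
We use induction on the number of components. If $X$ is irreducible, then $q\le2$ and there is nothing to prove. If $X$ is not stable, then $L$ descends to a uniform line bundle with the same $h^0$ on the stabilization \cite[Lemma 4.4]{Chr}, and we conclude by Lemma~\ref{lma:subdivide}.

So let $X$ be stable and reducible, and suppose that $c\le q-4$. We may assume $r\le r'$, and then $r\ge3$ by \eqref{eq:qr}. Lemmas~\ref{lma:degenerate} and~\ref{lma:transfer} give the following two facts, and their analogues for $M$.
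\begin{enumerate}
\item[(A)] A connected, cyclic, degenerate subcurve $T$ has $d_T\ge4$.
\item[(B)] A proper subcurve $Z$ with $h^0(L_Z)\ge2$ has $t(Z)\ge1$, and $t(Z)\ge2$ if $h^0(L_Z)=2$.
\end{enumerate}

\medskip
\emph{Step 1: The degrees on components.}
If $d_v<d_v^*$, then \eqref{eq:t} and (B) show that $h^0(L_{X_v^c})\le1$. Hence $\rho_v\ge r$, and $x_v^*>x_v\ge r-2$ by \eqref{eq:irreducible}. In the same way, $d_v>d_v^*$ implies $x_v>x_v^*\ge r'-2\ge r-2$.

If $d_v=d_v^*$, then $d_v\ge1$ by stability. A cyclic component with $d_v\le3$ would have $\rho_v\le3$ and be degenerate, contradicting (A). Thus $x_v,x_v^*\ge0$ for all $v$. Moreover $x_v=0$ only if $X_v\simeq\PP^1$ and $d_v=1$, in which case we call $X_v$ a \emph{line}.

Call $X_v$ \emph{large} if $x_v\ge r-2$, and \emph{small} otherwise. Small components have $d_v=d_v^*$ and $\rho_v\le r-1$. Since $\gamma\ge q\ge c+4$,
\begin{equation}\label{eq:sumx}
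\sum_v x_v=d-\gamma\le 2r-4 .
\end{equation}
So at most two components are large, and if there are two, both have $x_v=r-2$ and are degenerate. If all components were large, then $\gamma\le4$ and $c=0$, contradicting $0<d_v^*\le c$. Hence there is a small component. We fix one, $X_v$, with $x_v$ maximal.

\medskip
\emph{Step 2: Deleting components.}
Start with $Z=X_v^c$, which has $h^0(L_Z)\ge2$ and $t(Z)\le1$ by \eqref{eq:t}. As long as possible, delete from $Z$ a component $X_w$ with $\deg L_Z|_{X_w}<d_w^*$ in such a way that $h^0(L_Z)\ge2$ persists. At the end we still have $t(Z)\le1$, so $h=h^0(L_Z)\ge3$ by (B). Put $T=Z^c$, and $y_w=\deg L_Z|_{X_w}-\eps_w$ for $X_w\subset Z$.

We claim that $y_w\ge0$ for all $w$, and that $y_w\ge h-3$ if $X_w$ meets $T$. Suppose first that $\deg L_Z|_{X_w}<d_w^*$. Since $X_w$ cannot be deleted, the restriction of $H^0(L_Z)$ to $X_w$ has rank at least $h-1$, and $y_w\ge h-3$ by \eqref{eq:irreducible}. Otherwise $y_w\ge x_w^*\ge0$. If in addition $X_w$ meets $T$, then $d_w>d_w^*$, and $x_w^*\ge r-2\ge h-3$ by Step 1.

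\medskip
\emph{Step 3: Suppose $T$ meets only one component $X_u$ of $Z$.}
We show that $q(X)\le q(Z)+\gamma(T)$. As $\gamma(T)\le d_T^*$, this gives $t(Z)\le0$, contradicting (B).

If $q(Z)=\lc(Z)$, add $T$ to the side of the cut that contains $X_u$. Now let $q(Z)=\gamma(Z,U)$. If $X_u\not\subset U$, then $\gamma(X,U)=q(Z)+\gamma(T)$. If $X_u$ lies in a connected component $K$ of $U$, then $K\cup T$ is cyclic, because $X$ has no separating nodes. Its complement is cyclic too, and $\delta(K\cup T)\le q(Z)$ by \eqref{eq:boundary}.

\medskip
\emph{Step 4: Conclusion.}
So $T$ meets two distinct components $X_{u_1},X_{u_2}$ of $Z$. By Lemma~\ref{lma:degenerate}~(2) and Step 2,
\[
c\ge d_T^*+\deg L_Z+2-2h=\gamma+\sum_{X_w\subset T}x_w^*+\sum_{X_w\subset Z}y_w+2-2h\ge\gamma+x_v-4 .
\]
Since $c\le q-4\le\gamma-4$, we get $q=\gamma$ and $x_v=0$. By the choice of $v$, all small components are lines. A line in $Z$ that meets $T$ would have $y_w<0$. Hence $X_{u_1},X_{u_2}$ are the two large components, and there are nonzero sections $s_i$ of $L$ vanishing on $X_{u_i}$.

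Two lines meet in at most one point, since otherwise their union violates (A). A line $X_w$ is degenerate, hence admissible. If it met each $X_{u_i}$ at most once, we would have $\gamma(X,X_w)=\gamma-1<q$. So each line meets some $X_{u_i}$ at least twice, and then $s_i$ vanishes on it.

Therefore the supports $Z_1,Z_2$ of $s_1,s_2$ have no common component. By Lemma~\ref{lma:support} they are cyclic and $\lc\le\delta(Z_i)\le d_{Z_i}$. Their complements are degenerate and cover $X$, so Lemma~\ref{lma:degenerate}~(2) gives
\[2\lc\le d\le d^*\le d^*_{Z_1^c}+d^*_{Z_2^c}\le 2c .\]
This contradicts $c\le \lc-4$.
\end{proof}

\subsection{Line bundles on the boundary}

Call $L$ \emph{critical} if $X$ is stable and $c=q-3$. Then $M$ is critical too, and $r,r'\ge2$ by \eqref{eq:qr}. Every cyclic component has $d_v\ge3$, since otherwise it would be degenerate and violate Lemma~\ref{lma:degenerate}~(3).

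\begin{lma}\label{lma:critical}
Let $L$ be critical and $U_0$ the union of the components with $d_v=0$.
\begin{enumerate}
\item $U_0$ is admissible, and the summand of $\gamma(X,U_0)$ belonging to $X_v$ is at most $d_v-\max\{\rho_v-2,0\}$. Consequently $\sum_v\max\{\rho_v-2,0\}\le2r-3$.
\item If $\rho_v\le r-1$, then $d_v^*\le d_v+2$.
\item We have $\kappa_{U_0}\le c$. If $r=2$, then $U_0$ is empty.
\end{enumerate}
\end{lma}

\begin{proof}
(1) The sections vanishing on a connected component $K$ of $U_0$ have codimension at most one in $H^0(L)$. So $K$ is degenerate and $U_0$ is admissible. Let $d_v\ge1$ and $j=|X_v\cap K|$. The required bound for $\eps_v$ is \eqref{eq:irreducible} if $\rho_v\ge2$. It also holds if $\rho_v\le1$, because cyclic components have $d_v\ge3$.

If $\rho_v\ge2$, then $L|_{X_v}(-X_v\cap K)$ has at least $\rho_v-1$ independent sections, so $j\le d_v-(\rho_v-2)$. If $\rho_v\le1$, we need $j\le d_v$. Otherwise $K\cup X_v$ is degenerate, of degree $d_v$ and genus at least $d_v$, contradicting Lemma~\ref{lma:degenerate}~(3). The last claim follows from $\gamma(X,U_0)\ge q=d-2r+3$.

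(2) Lemma~\ref{lma:transfer} gives $t(X_v^c)\ge0$. Now apply \eqref{eq:t}.

(3) Starting from $Z=X$, delete the components of $U_0$ one at a time. In each step $h^0(L_Z)$ drops by at most one, and $t(Z)\le0$ persists by \eqref{eq:t}. By Lemma~\ref{lma:transfer}, no deletion can result in $h^0(L_Z)\in\{2,r+1\}$. For $r=2$ this rules out the first deletion. In general it shows that $h^0(L_Z)\ge3$ throughout. So $U_0$ is empty or degenerate, and $\kappa_{U_0}=d^*_{U_0}\le c$.
\end{proof}

\begin{lma}\label{lma:fibers}
Let $X_w$ be a degenerate component such that $X_w^c$ is connected and $|X_v\cap X_w|=d_v$ for all $v\ne w$. Suppose that $L|_{X_w}$ is very ample with $h^0=r$. Then $L$ defines a morphism $\varphi\colon X\to\PP^r$, and its fiber through each point of $X_w$ is a single reduced point.
\end{lma}

\begin{proof}
The line bundle $L_{X_w^c}$ has multidegree zero and a nonzero section. This section vanishes nowhere and is unique up to scaling. As a section of $L$, its zero scheme is therefore exactly $X_w$. Furthermore $\rho_w=r$, so $H^0(X,L)$ embeds $X_w$. Both claims follow.
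\end{proof}

\begin{prop}\label{prop:planar}
If $L$ is critical and $r=2$ or $r'=2$, then $(X,L)$ is planar.
\end{prop}

\begin{proof}
Say $r=2$, so that $q=d-1$ and $d\ge4$. By Lemma~\ref{lma:critical}~(3), all $d_v$ are positive, so all $x_v$ are nonnegative. Also $\sum_v x_v=d-\gamma\le1$. Thus all components are lines, that is, smooth rational of degree one, except for at most one component $X_u$. This one is smooth rational of degree $2$ or cyclic of degree $3$. In particular there is a line.

A line $X_w$ is degenerate. It meets each other component $X_v$ in at most $d_v$ points. Otherwise $X_v\cup X_w$ would be degenerate, of degree $d_v+1$ and genus at least $d_v$, contradicting Lemma~\ref{lma:degenerate}~(3). The union $U$ of two disjoint lines would be admissible with $\gamma(X,U)\le d-2<q$, so any two lines meet. Similarly, $\gamma(X,X_w)\ge d-1$ forces $|X_u\cap X_w|=d_u$.

Hence Lemma~\ref{lma:fibers} applies to every line. Since $X_u$ meets a line, $\varphi$ maps it birationally onto an integral conic or cubic. The arithmetic genus of the image is at most $g(X_u)$, so $\varphi|_{X_u}$ is an embedding. Thus all nonempty fibers of $\varphi$ are single reduced points, and $\varphi$ embeds $X$ in $\PP^2$. Finally $h^1(L)\ge2$ gives $d\ge5$.
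\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Suppose $c\le m-3$. Since $m\le q$, Theorem~\ref{thm:main}~(1) shows that $L$ is critical. By Proposition~\ref{prop:planar}, we may assume $r,r'\ge3$. We have $\lambda,\gamma\ge c+3$, so $X$ is reducible and $\kappa_v\ge c+1$ for all $v$. By Lemma~\ref{lma:critical}~(3), no $d_v$ or $d_v^*$ is zero. Hence $x_v,x_v^*\ge0$, and $\sum_vx_v=d-\gamma\le2r-3$.

\medskip
\emph{Step 1: If $T$ is a maximal degenerate subcurve and $Z=T^c$, then $h^0(L_Z)=1$.}
Suppose $h=h^0(L_Z)\ge2$. By maximality and \eqref{eq:irreducible}, $L_Z$ has degree at least $h-2+\eps_w$ on each $X_w\subset Z$. For reducible $Z$ this gives $\Cliff(L_Z)\ge\gamma(Z)-2$, and for irreducible $Z$ the same follows from \eqref{eq:christ}. Lemma~\ref{lma:degenerate}~(2) now yields $c\ge\gamma-2$, a contradiction.

\medskip
\emph{Step 2: All components satisfy $x_w\ge r-2$ and $d_w^*\ge2$, possibly after exchanging $L$ and $M$.}
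We may assume that the smallest of all numbers $d_w,d_w^*$ is $d_v$. Among such $v$, choose one with $\eps_v$ maximal. Then $x_v\le x_w$ for all $w$.

For $w\ne v$ we have $d_v^*+d_w^*\ge\kappa_v>c$, so $X_v\cup X_w$ is not degenerate. Thus $X_v$ is either not degenerate or a maximal degenerate subcurve. By Step 1, $\rho_v\ge r$. So $x_v\ge r-2$, and $d_w^*\ge d_v\ge2$.

\medskip
\emph{Step 3: Conclusion.}
If $X$ had two components, then $\gamma\le4$ and $c\le1$. Neither component would be degenerate, giving $\sum_w x_w\ge2r-2$. So the bound $\sum_w x_w\le2r-3$ forces three components, $r=3$ and $x_w=1$ for all $w$.

Then $c=\gamma-3$ and every component is degenerate, so $2\le d_w^*\le c$. Hence $\gamma\ge5$ and some component is cyclic. It has $d_w^*\ge3$, so $c=3$ and $\gamma=6$. Thus all three components are cyclic, with $d_w=d_w^*=3$.

From $\kappa_w=6$ and $\lambda\ge6$ we get $g(X_w)=1$ and $\delta(X_w)=6$. So any two components meet in three points. Lemma~\ref{lma:fibers} applies to each of them, and $L$ embeds $X$ in $\PP^3$ as a union of three plane cubics.
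\end{proof}

\subsection{Curves of large genus}

We use the theorem of Erd\H{o}s and P\'osa \cite{EP}: for each $n$ there is a number $f(n)$ such that every graph without $n$ vertex-disjoint cycles has a set of at most $f(n)$ vertices that meets all cycles. Loops and multiple edges are allowed.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
By part (1) and Proposition~\ref{prop:planar}, we have to bound $g$ when $L$ is critical and $r'\ge r\ge3$. We assume $g>140$.

\medskip
\emph{Step 1: The degree of $\omega_X$ outside six components.}
By Lemma~\ref{lma:critical}~(1), at most three components have $\rho_v\ge r$, and at most three have the analogous property for $M$. Let $R$ be the union of the remaining components. We claim that $\kappa_R\le70c$.

Let $S\subset R$ be the union of the components with $d_v,d_v^*\ge1$. They satisfy $|d_v-d_v^*|\le2$ by Lemma~\ref{lma:critical}~(2), hence $\frac13d_v\le d_v^*\le3d_v$. They are degenerate for $M$, so $d_v\le c$.

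If $d_S>3c$, we can therefore choose $T\subset S$ with $3c<d_T\le4c$. Then $d_T^*>c$, so $T$ is not degenerate and $r+1\le h^0(L|_T)\le2d_T\le8c$. This gives $d\le17c$. So in any case $d_S\le17c$ and $\kappa_S\le68c$. The other components of $R$ contribute at most $2c$, by Lemma~\ref{lma:critical}~(3) for $L$ and $M$.

\medskip
\emph{Step 2: The Clifford index is bounded.}
The curve $R$ does not contain $70$ connected cyclic subcurves without common components, since each of them would have $\kappa\ge\lc>c$. Apply the Erd\H{o}s--P\'osa theorem to the dual graph of $R$, with a loop added at each vertex of positive weight. We obtain a subcurve $A\subset R$ that is not cyclic and contains all but at most $f=f(70)+6$ components of $X$.

Root each tree in the dual graph of $A$. As long as some vertex and its descendants have total $\kappa$ at least $140$, mark such a vertex farthest from the root, and set it aside together with its descendants. At most $\kappa_A/140\le c/2$ vertices get marked. Let $U$ be the union of the unmarked components of $A$.

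Each connected component $K$ of $U$ has $\delta(K)=\kappa_K+2\le141$. If $K^c$ were not cyclic, then $g\le\delta(K)-1\le140$. So $U$ is admissible. A marked component meets each $K$ at most once. Therefore
\[c+3=q\le\gamma(X,U)\le\frac c2+141f,\]
and $c\le282f$.

\medskip
\emph{Step 3: Conclusion.}
We show that $g\le328c+1$. Suppose not. A component that is degenerate for $L$ but not for $M$ would give $r'\le d_v^*\le c$ and $g\le3c+1$. So each degenerate component has $\kappa_v\le2c$. By Step 1, the union $T$ of the degenerate components has $\kappa_T\le82c<2g-2$. By Lemma~\ref{lma:critical}~(1), at most one component is not degenerate, so $T^c$ is a single component $X_u$.

Stability gives $\delta(X_u)\le3\kappa_T\le246c$, while $d_u^*\ge g-1-82c$. Hence $d_u^*\ge\delta(X_u)$, that is, $d_u\le2g(X_u)-2$. As $H^0(L)$ restricts injectively to $X_u$, the Clifford inequality on $X_u$ gives $d_u\ge2r$.

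For a connected component $K$ of $U_0$, the line bundle $L|_{X_u}(-X_u\cap K)$ has at least $r$ independent sections. So likewise $d_u-|X_u\cap K|\ge2r-2$. Thus the summand of $\gamma(X,U_0)$ belonging to $X_u$ is at most $d_u-2r+2$. The other summands are at most $d_v$ by Lemma~\ref{lma:critical}~(1). We get $q\le d-2r+2=c+2$, a contradiction.
\end{proof}

\section{The Cases of Equality}\label{sec:equality}

We prove the three parts of Theorem~\ref{thm:equality} in turn. Note that $L$ is extremal if and only if $M$ is.

\subsection{Curves without cuts of size at most two}

\begin{proof}[Proof of Theorem~\ref{thm:equality}~(1)]
The listed line bundles have $h^0\ge\frac d2+1$, so they are extremal. Conversely, let $\Cliff(L)=0$. If $h^0(L)=1$, then $d=0$ and $L\simeq\cO_X$. In the same way, $h^1(L)=1$ gives $L\simeq\omega_X$. So suppose that $L$ contributes, and write $h^0(L)=r+1$.

On an integral curve, a contributing line bundle of Clifford index $0$ is the pull-back of $\cO(r)$ under a map of degree $2$ to $\PP^1$, by \cite[Lemma 3.1 (4), (5)]{KM}. Let $X$ be reducible. It is stable, and the exceptions in Theorem~\ref{thm:m} have positive Clifford index by Examples~\ref{ex:plane} and~\ref{ex:cubics}. Hence $m(X)\le2$, and $X$ consists of two copies of $\PP^1$ meeting in $g+1$ points.

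Since $d_v\le g-1$, the space $H^0(L)$ restricts injectively to both components. As $d=2r$, both degrees equal $r$, and $L$ maps each component isomorphically onto a rational normal curve in $\PP^r$. These two curves share $g+1=h^0(L)+h^1(L)\ge r+3$ points, so they coincide. This gives $\pi$ and $L\simeq\pi^*\cO(r)$.
\end{proof}

\subsection{Cuts of size two}

\begin{lma}\label{lma:nodes}
Let $L$ be extremal on a connected semistable curve $X$ without separating nodes, and let $p$ be a node lying on two distinct components. Then $p$ is not a base point of $L$.
\end{lma}

\begin{proof}
Let $Z$ be the support of $H^0(L)$. If $Z\ne X$, then $\ell(Z)\le\delta(Z)$ by \cite[Lemma 4.8 (2)]{Chr}. Lemma~\ref{lma:support} and \eqref{eq:christ} would give $2h^0(L)\le d$. So $Z=X$.

If $p$ is a base point, both components through $p$ therefore have positive degree. Let $\nu\colon X^\nu\to X$ be the normalization at $p$, with preimages $p_1,p_2$. Then $L'=\nu^*L(-p_1-p_2)$ has nonnegative degrees and residual $\nu^*M$, so it is uniform. We have $\ell(X^\nu)=2$ by \cite[Lemma 4.9]{Chr}. Thus $h^0(L)\le h^0(L')\le\frac d2$, a contradiction.
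\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}~(2)]
Let $Y_1\cap Y_2=\{p,p'\}$. The $Y_i$ are connected, and $\omega_{X_i}$ has the same degrees on components as $\omega_X$. A separating node of $X_i$ would separate $X$. So the $X_i$ are semistable with $\ell(X_i)=2$.

If $L_1,L_2$ are extremal, then $L_1\#L_2$ is uniform with at least $h^0(L_1)+h^0(L_2)-1$ independent sections. Hence it is extremal.

Conversely, let $L$ be extremal. Let $V$ and $V'$ be the images of $H^0(L)$ and $H^0(M)$ in the sums of their fibers at $p$ and $p'$. By Lemma~\ref{lma:nodes}, each of them surjects onto both fibers. By the residue theorem on $Y_1$, they are orthogonal under a perfect pairing. So $V$ is one-dimensional, and it is the graph of an isomorphism between the fibers of $L$ at $p$ and $p'$.

Use this isomorphism to descend $L|_{Y_i}$ to a uniform line bundle $L_i$ on $X_i$. Then $L\simeq L_1\#L_2$, and every section of $L$ induces sections of $L_1$ and $L_2$ that agree at the new nodes. Agreeing there is one nontrivial condition, so $h^0(L)=h^0(L_1)+h^0(L_2)-1$. Thus $\Cliff(L_1)+\Cliff(L_2)=0$, and both terms vanish by \eqref{eq:christ}.
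\end{proof}

\subsection{Separating nodes}

\begin{proof}[Proof of Theorem~\ref{thm:equality}~(3)]
For a piece $Y$ of a colored decomposition, put $L^Y=L|_Y(-B_Y)$. Its residual on $Y$ is $M^Y=M|_Y(-W_Y)$. Define
\[
e(Y)=2-\delta(Y)-\Cliff(L^Y)=2h^0(L^Y)-d_Y-|W_Y|=2h^0(M^Y)-d_Y^*-|B_Y| .
\]
Sections of the $L^Y$ that agree at the white nodes glue to a section of $L$. Hence $2h^0(L)-d\ge\sum_Ye(Y)$. Pieces of type (a) or (b) have $e(Y)\ge0$, and pieces of type (c) have $e(Y)=2-\delta(Y)$. So a decomposition as in the statement gives $2h^0(L)-d\ge\ell(X)$, and $L$ is extremal.

Conversely, let $L$ be extremal. The decomposition with the single piece $X$ has $\sum_Y e(Y)=\ell(X)$. The following refinements of a piece $Y$ do not change this sum.
\begin{enumerate}
\item[(i)] If a node $p$ separates $Y$ into $Y_1$ and $Y_2$, cut $Y$ at $p$. Color $p$ black if it is a base point of both $L^Y|_{Y_1}$ and $L^Y|_{Y_2}$, and white otherwise. Then $h^0(L^{Y_1})+h^0(L^{Y_2})$ equals $h^0(L^Y)$ in the first case and $h^0(L^Y)+1$ in the second.
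\item[(ii)] If $Y$ is reducible and $L^Y$ has negative degree on a component, cut $Y$ into this component and the connected components of the rest. Color the new nodes black. Since all sections of $L^Y$ vanish on the component, the sum of the $h^0$ is unchanged.
\item[(iii)] Proceed as in (ii), with $M^Y$ in place of $L^Y$ and white in place of black.
\end{enumerate}
Refine as long as possible. Then no piece has a separating node. In particular $X$ is not a piece, and the pieces with $\delta(Y)=1$ are leaves of $X$.

If $L^Y$ is uniform, then $e(Y)\le2-\delta(Y)$ by \eqref{eq:christ}, with equality exactly if $L^Y$ is extremal. Otherwise $Y$ is irreducible and $L^Y$ or $M^Y$ has negative degree. Then $e(Y)$ equals $-d_Y-|W_Y|$ or $-d_Y^*-|B_Y|$. So $e(Y)\le0$, with equality only if $Y$ is of type (a) or (b).

Thus $e(Y)\le1$ for leaves and $e(Y)\le0$ for all other pieces. Since the sum is $\ell(X)$, every leaf is a piece of type (c). Every other piece has $e(Y)=0$, and is therefore of type (a), (b) or (c).
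\end{proof}

\begin{thebibliography}{ADMYY18}

\bibitem[ADMYY18]{ADMYY}
I.~Aidun, F.~Dean, R.~Morrison, T.~Yu, and J.~Yuan, \emph{Graphs of gonality three}, 2018, arXiv:1810.08665.

\bibitem[BCM24]{BCM}
M.~Barbosa, K.~Christ, and M.~Melo, \emph{Clifford representatives via the uniform algebraic rank}, 2024, arXiv:2406.03987.

\bibitem[BE91]{BE}
D.~Bayer and D.~Eisenbud, \emph{Graph curves}, Adv. Math. \textbf{86} (1991), 1--40.

\bibitem[Cap11]{Cap}
L.~Caporaso, \emph{Linear series on semistable curves}, Int. Math. Res. Not. IMRN (2011), no.~13, 2921--2969.

\bibitem[Chr23]{Chr}
K.~Christ, \emph{A Clifford inequality for semistable curves}, Math. Z. \textbf{303} (2023), arXiv:2204.08234.

\bibitem[CM91]{CM}
M.~Coppens and G.~Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. \textbf{78} (1991), 193--212.

\bibitem[EKS88]{EKS}
D.~Eisenbud, J.~Koh, and M.~Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. \textbf{110} (1988), 513--539, with an appendix with J.~Harris.

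\bibitem[ELMS89]{ELMS}
D.~Eisenbud, H.~Lange, G.~Martens, and F.-O.~Schreyer, \emph{The Clifford dimension of a projective curve}, Compositio Math. \textbf{72} (1989), 173--204.

\bibitem[EP65]{EP}
P.~Erd\H{o}s and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad. J. Math. \textbf{17} (1965), 347--352.

\bibitem[Fra19]{Fra}
M.~Franciosi, \emph{Clifford index for reduced curves}, Ann. Mat. Pura Appl. (4) \textbf{198} (2019), 2167--2181.

\bibitem[FT14]{FT}
M.~Franciosi and E.~Tenni, \emph{On Clifford's theorem for singular curves}, Proc. Lond. Math. Soc. (3) \textbf{108} (2014), 225--252.

\bibitem[KM09]{KM}
S.~L. Kleiman and R.~V. Martins, \emph{The canonical model of a singular curve}, Geom. Dedicata \textbf{139} (2009), 139--166.

\end{thebibliography}
\end{document}
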